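\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOM}{\ensuremath{\mathrm{FO}^2_{\mathrm{MOD}}}}
\newcommand{\ch}{{\downarrow}}
\newcommand{\desc}{{\downarrow^{+}}}
\newcommand{\sib}{{\rightarrow}}
\newcommand{\foll}{{\rightarrow^{+}}}
\newcommand{\FOMtrees}{\ensuremath{\FOM[\ch,\desc,\sib,\foll]}}
\newcommand{\nexptime}{\textsc{NExpTime}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\twoexp}{\textsc{2-ExpTime}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trS}{\mathfrak{S}}
\newcommand{\trT}{\mathfrak{T}}
\newcommand{\graft}{\mathbin{\triangleleft}}
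\newcommand{\State}{\mathit{State}}
\newcommand{\Move}{\mathit{Move}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\Flip}{\mathit{Flip}}
\newcommand{\Next}{\mathit{Next}}

\title{Modulo Counting on Trees without Pumping or Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bednarczyk and Charatonik showed that satisfiability of two-variable logic
with modulo counting quantifiers is \twoexp-complete on finite trees. We give
a short proof of both bounds. The algorithm computes the closure of a finite
set under one binary operation. The reduction takes the computation tree of
an alternating machine as the model, with one node per step, and recovers the
tape with a single parity formula. The only outside result needed is that
alternating exponential space equals doubly exponential time.
\end{abstract}

\section{Introduction}

\subparagraph*{Two-variable logics.}
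Restricting first-order logic to two variables brings satisfiability on
finite words and trees down to elementary complexity. The resulting logic
\FOt{} is \nexptime-complete on words~\cite{EVW} and \expspace-complete on
trees~\cite{Benaim}. Both bounds survive the addition of quantifiers that
compare the number of witnesses with a constant~\cite{CW,BCK}.

\subparagraph*{Modulo counting quantifiers.}
Quantifiers that test the remainder of the number of witnesses come from the
theory of regular languages~\cite{STT}, and they do raise the complexity.
Lodaya and Sreejith~\cite{LS} proved that \FOt{} with these quantifiers is
\expspace-complete on words. Bednarczyk and Charatonik~\cite{BC} proved that
it is \twoexp-complete on trees.

The only proof of the latter theorem known to us is the original one. Its
upper bound describes the surroundings of a node in ten relative positions,
bounds the depth and degree of models by two pumping arguments, and guesses a
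model with an alternating procedure that checks the descriptions of
neighbouring nodes against each other. Its lower bound translates machines
to a tiling game designed for the purpose, and then axiomatises the rows,
borders, turns and adjacency constraints of that game.

\subparagraph*{Our contribution.}
We reprove the theorem of~\cite{BC} in full generality, with one change of
approach for each bound.

For the upper bound, each node counts its witnesses \emph{in the tree built
so far}. There are only exponentially many possible records of this kind, so
we can afford to count how many nodes carry each of them. The resulting table
does not depend on any surroundings, and the table of a tree is a function of
the tables of its two parts. Nothing is guessed, so there are no guesses to
reconcile and no need to bound the size of a model.

For the lower bound, we \emph{do not write the tape down}. A node stores a
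state, a head position, and whether the scanned bit is being flipped. The
content of a cell is the parity of the number of earlier flips at its
address. An initial condition and one axiom per entry of the transition table
then describe the machine, and the intermediate game disappears.

Several ingredients are borrowed. From~\cite{BC} we take the counting of
witnesses by a remainder and a zero test, and the idea of reading a cell
through a parity count over ancestors with the same binary address. There it
serves to match the colours of tiles; see also~\cite{LS} for hardness on
words. Recording a computation by steps instead of configurations is familiar
from the proof of the Cook--Levin theorem in~\cite{AB}. Our operation on trees
is that of stepwise tree automata~\cite{CNT}, and our algorithm is the usual
emptiness test for such an automaton. Partial witness counts in a finite
monoid are used by Pilipczuk~\cite{Pil} for model checking on tree
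decompositions. Closest to our tables are the states of the model counting
algorithm of Sun et al.~\cite{Sun}, which tracks the unary types and witness
counts of elements while the domain grows one element at a time.

\section{Preliminaries}

\subparagraph*{Counts.}
For $L\geq 1$, identify two natural numbers if both are zero, or both are
positive and congruent modulo $L$. This equivalence is compatible with
addition, so its $L+1$ classes form a commutative monoid $K_L$. We write
$[a]$ for the class of $a$.

\subparagraph*{Syntax and semantics.}
Trees $\trS,\trT$, with sets of nodes $S,T$, are finite, non-empty, ordered
and unranked. The \emph{label} of a node is the set of unary predicates it
satisfies, and may be arbitrary. Besides equality there are four binary
relations: $u\ch v$ says that $v$ is a child of $u$, $u\sib v$ says that $v$
is the next sibling of $u$, and $\desc,\foll$ are their transitive closures.

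The logic \FOMtrees{} has the variables $x,y$, the Boolean connectives, the
quantifiers $\exists$ and $\forall$, and the quantifiers
$\exists^{\bowtie k,l}$ for ${\bowtie}\in\{\leq,=,\geq\}$ and $0\leq k<l$,
with $k,l$ written in binary. The formula $\exists^{\bowtie k,l}y\,\psi$ holds
if the number $a$ of nodes $y$ satisfying $\psi$ obeys
$(a\bmod l)\bowtie k$. The brackets after \FOM{} list the binary relations
allowed. We write $\oplus$ for exclusive or. Inputs are assumed to be
sentences, since free variables can be quantified existentially.

\subparagraph*{Normal form.}
We remove nested quantifiers by Scott's renaming~\cite{Scott}.

\begin{definition}
A sentence is in \emph{normal form} if it has the shape
\[
\forall x\,\Big(\chi(x)\wedge\bigwedge_{j=1}^{m}
\big(P_j(x)\Leftrightarrow \mathsf{Q}_j y\;\psi_j(x,y)\big)\Big),
\]
with $\chi$ and all $\psi_j$ quantifier-free, each $P_j$ a unary predicate,
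and each $\mathsf{Q}_j$ either $\exists$ or a modulo counting quantifier.
\end{definition}

\begin{lemma}\label{lem:nf}
Every sentence can be transformed in polynomial time into an equisatisfiable
one in normal form.
\end{lemma}

\begin{proof}
Rewrite $\forall$ as $\neg\exists\neg$. While a quantifier remains, take a
subformula $\mathsf{Q}y\,\psi$ with $\psi$ quantifier-free, replace it by
$P(x)$ for a fresh $P$, and record the definition
$P(x)\Leftrightarrow\mathsf{Q}y\,\psi$. A subformula $\mathsf{Q}x\,\psi$ is
replaced by $P(y)$, and its definition is recorded with $x$ and $y$ exchanged.
Every tree has exactly one expansion in which the definitions hold at all
nodes. In this expansion the quantifier-free formula $\chi(x,y)$ that is left
has, under every assignment, the truth value of the original sentence. Output
the universal closure of the conjunction of $\chi(x,x)$ and the definitions.
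\end{proof}

\section{Finite trees}\label{sec:trees}

The two halves of the following theorem are proved below as
Theorems~\ref{th:upper} and~\ref{th:lower}.

\begin{theorem}[Bednarczyk and Charatonik~\cite{BC}]\label{th:main}
Satisfiability of \FOMtrees{} on finite trees is \twoexp-complete.
\end{theorem}

\subsection{Upper bound}

Fix a sentence $\varphi$ in normal form, and let $L$ be the product of its
moduli. Labels use only the predicates of $\varphi$.

\subsubsection{Composition property}

For disjoint trees $\trS$ and $\trT$, let $\trS\graft\trT$ be obtained by
attaching the root of $\trT$ as a new last child of the root of $\trS$. Every
tree with more than one node arises in this way from two smaller trees.

Give each node of a tree one of four \emph{roles}: \emph{root} for the root,
\emph{last} for the last child of the root, \emph{early} for the other
children of the root, and \emph{deep} for all remaining nodes. Three facts
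can be read off the definition of $\graft$.
\begin{enumerate}[(G1)]
\item $\trS$ and $\trT$ are induced substructures of $\trS\graft\trT$.
\item Let $u\in S$ and $v\in T$, with roles taken in $\trS$ and $\trT$
respectively. In $\trS\graft\trT$ none of the four relations leads from $v$
to $u$, and
\[
\begin{array}{ll}
u\ch v \iff u \text{ and } v \text{ are roots},\quad &
u\sib v \iff u \text{ is last and } v \text{ is a root},\\[2pt]
u\desc v \iff u \text{ is a root}, &
u\foll v \iff u \text{ is last or early, and } v \text{ is a root}.
\end{array}
\]
\item In $\trS\graft\trT$, the last node of $\trS$ (if any) becomes early, and
the other nodes of $\trS$ keep their roles. The root of $\trT$ becomes last,
and the other nodes of $\trT$ become deep.
\end{enumerate}

\begin{definition}
The \emph{profile} of a node $u$ in a tree $\trT$ is the tuple
$(\alpha,\rho,w_1,\dots,w_m)$ made of its label, its role and its witness
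counts
\[
w_j=\big[\,|\{v\in T:\trT\models\psi_j(u,v)\}|\,\big]\in K_L .
\]
Let $\Pi$ be the set of all tuples made of a label, a role and $m$ elements
of $K_L$. The \emph{census} of $\trT$ is the function
$c_\trT\colon\Pi\to K_L$ given by
\[
c_\trT(p)=\big[\,|\{u\in T: u\text{ has profile }p\text{ in }\trT\}|\,\big].
\]
\end{definition}

Call a profile \emph{good} if $\alpha$ satisfies $\chi$ and, for each $j$, we
have $P_j\in\alpha$ exactly when $w_j$ passes the test of $\mathsf{Q}_j$. The
test is $w_j\neq[0]$ for $\exists$, and $(w_j\bmod l)\bowtie k$ for
$\exists^{\bowtie k,l}$; the latter makes sense because $l$ divides $L$. Call
a census \emph{good} if it is $[0]$ on all profiles that are not good. Since
$\varphi$ says precisely that every node has a good profile,
\begin{equation}\label{eq:good}
\trT\models\varphi\quad\text{if and only if}\quad c_\trT\text{ is good}.
\end{equation}

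\begin{lemma}[Composition]\label{lem:comp}
There is a binary operation $\otimes$ on functions $\Pi\to K_L$, computable
in time polynomial in $|\Pi|$ and $|\varphi|$, such that
$c_{\trS\graft\trT}=c_\trS\otimes c_\trT$ for all $\trS$ and $\trT$.
\end{lemma}

\begin{proof}
Let $u$ have profile $p$ in $\trS$ and let $v$ have profile $p'$ in $\trT$. By
(G2), the labels and roles in $p$ and $p'$ determine the truth value in
$\trS\graft\trT$ of every atom in $u$ and $v$. By evaluating $\psi_j$ on these
values we can list, without knowing the trees, the set $W_j$ of pairs
$(p,p')$ that make $\psi_j(u,v)$ true, and the set $W'_j$ of pairs $(p,p')$
that make $\psi_j(v,u)$ true.

Consider the profiles of $u$ and $v$ in $\trS\graft\trT$. The labels are
unchanged, and the new roles are given by (G3). By (G1), each node has the
same witnesses in its own part as before. Adding the witnesses in the other
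part increases the $j$-th counts of $u$ and $v$ by
\[
\sum_{s\,:\,(p,s)\in W_j}c_\trT(s)
\qquad\text{and}\qquad
\sum_{s\,:\,(s,p')\in W'_j}c_\trS(s),
\]
respectively. Thus the new profiles are $g(p)$ and $g'(p')$, for two maps
$g,g'\colon\Pi\to\Pi$ computed from $c_\trS$ and $c_\trT$ alone. It follows
that
\[
c_{\trS\graft\trT}(r)=\sum_{p\,:\,g(p)=r}c_\trS(p)\;+
\sum_{p'\,:\,g'(p')=r}c_\trT(p'),
\]
and we take the right-hand side as the definition of $\otimes$. Computing it
takes $O((m+1)|\Pi|^2)$ evaluations of quantifier-free formulas and additions
in $K_L$.
\end{proof}

\subsubsection{Algorithm}

We list the censuses of all trees and look for a good one.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Closure test for a sentence $\varphi$ in normal form}
\label{alg:sat}
$C:=\{c_\trT : \trT\text{ has one node}\}$\;
\lWhile{there are $c,c'\in C$ with $c\otimes c'\notin C$}{add $c\otimes c'$ to $C$}
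accept if $C$ contains a good census, and reject otherwise\;
\end{algorithm}

\begin{theorem}\label{th:upper}
Satisfiability of \FOMtrees{} on finite trees is in \twoexp.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nf} and run Algorithm~\ref{alg:sat}. By
Lemma~\ref{lem:comp}, everything put into $C$ is the census of a tree. By the
same lemma and induction on the number of nodes, the final $C$ contains the
census of every tree. So the answer is correct by~\eqref{eq:good}.

The moduli are written in binary, so $L\leq 2^{|\varphi|}$ and
$|\Pi|\leq 2^{|\varphi|}\cdot4\cdot(L+1)^m=2^{O(|\varphi|^2)}$. Hence $C$
never has more than $N=(L+1)^{|\Pi|}=2^{2^{O(|\varphi|^2)}}$ elements. There
are at most $N$ iterations, and each inspects at most $N^2$ pairs.
\end{proof}

\subsection{Lower bound}

\subsubsection{Alternating Turing machines}

We use machines with a circular binary tape. A \emph{machine} is a tuple
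$M=(Q,E,q_0,\delta,n)$, where $Q$ is a finite set of states, $q_0\in Q$, the
number $n\geq1$ is written in unary, and
\[
\delta\colon Q\times\{0,1\}\to
\{0,1\}\times\{-1,0,1\}\times\{R\subseteq Q:|R|\leq2\}.
\]
States in $E\subseteq Q$ are existential and the others are universal. A
\emph{configuration} is a triple $(q,h,t)$ with $q\in Q$, a head position
$h\in\Z_{2^n}$ and a tape $t\colon\Z_{2^n}\to\{0,1\}$. If
$\delta(q,t(h))=(f,d,R)$, its \emph{successors} are the triples $(r,h+d,t')$
for $r\in R$, where $t'$ is $t$ with $f$ added modulo $2$ to cell $h$.

The \emph{accepting} configurations form the least set that contains every
existential configuration with a successor in the set, and every universal
configuration with all successors in the set. Equivalently, a configuration
is accepting if it is the root of a finite \emph{computation tree}: a tree of
configurations in which an existential node has one of its successors as its
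only child, and a universal node has one child for each successor. We say
that $M$ \emph{accepts} if $(q_0,0,\vec 0)$ is accepting.

\begin{lemma}\label{lem:atm}
Deciding whether a given machine accepts is \twoexp-hard.
\end{lemma}

\begin{proof}
By Chandra, Kozen and Stockmeyer~\cite{CKS}, every language in \twoexp{} is
recognised by a one-tape alternating Turing machine that uses space
$2^{|w|^{O(1)}}$ on input $w$. As usual, it may be assumed to have at most two
choices per step. Make its accepting states universal and its rejecting states
existential, both without successors. Code its tape symbols by blocks of bits
of equal length, with the blank coded by zeros. To simulate a step, read the
current block deterministically, make the existential or universal choice by
changing only the state, and carry out the chosen transition
deterministically. Add $O(|w|+1)$ initial states that write the code of $w$
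and return the head. Finally, take $n$ polynomial in $|w|$ with $2^n$ larger
than the number of cells used, so that closing the tape into a circle has no
effect. This machine is built in polynomial time, and it accepts exactly when
$w$ is in the language.
\end{proof}

\subsubsection{From alternating machines to formulas}

Fix a machine $M$. We use unary predicates $\State_q$ for $q\in Q$, address
bits $B_0,\dots,B_{n-1}$, and a predicate $F$ that marks flips. In \emph{any}
tree labelled with these predicates, a node $v$ determines a head position
$h_v\in\Z_{2^n}$, whose $i$-th binary digit is $B_i(v)$, and a tape
\[
t_v(h)=|\{u: u\desc v,\ F(u),\ h_u=h\}|\bmod 2 .
\]
The root has no ancestors, and the ancestors of a child of $v$ are $v$ and the
ancestors of $v$. So the tapes behave correctly before we impose any axiom:
\begin{itemize}
\item[(T)] The tape of the root is $\vec0$. If $v\ch w$, then $t_w$ is $t_v$
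with cell $h_v$ flipped when $F(v)$ holds, and $t_w=t_v$ otherwise.
\end{itemize}

Let $\Flip_1(x)$ be $F(x)$, let $\Flip_0(x)$ be $\neg F(x)$, and put
\begin{align*}
\Move_0(x,y)&:=\textstyle\bigwedge_{i<n}\big(B_i(y)\Leftrightarrow B_i(x)\big),\\
\Move_1(x,y)&:=\textstyle\bigwedge_{i<n}\big(B_i(y)\Leftrightarrow
  (B_i(x)\oplus\bigwedge_{j<i}B_j(x))\big),\\
\Move_{-1}(x,y)&:=\Move_1(y,x),\\
\Next_{r,d}(x)&:=\exists y\,\big(x\ch y\wedge\State_r(y)\wedge\Move_d(x,y)\big),\\
\Read_b(x)&:=\exists^{=b,2}y\,\big(y\desc x\wedge F(y)\wedge\Move_0(x,y)\big).
\end{align*}
Thus $\Move_d(v,w)$ says that $h_w=h_v+d$ in $\Z_{2^n}$, and $\Read_b(v)$ says
that $t_v(h_v)=b$. The sentence $\varphi_M$ is the conjunction of
\begin{equation}\label{eq:init}
\exists x\,\Big(\neg(\exists y\;y\desc x)\wedge\State_{q_0}(x)\wedge
\bigwedge_{i<n}\neg B_i(x)\Big)
\end{equation}
and one axiom for each entry $\delta(q,b)=(f,d,R)$. For existential $q$ this
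axiom is
\begin{equation}\label{eq:step}
\forall x\,\Big(\State_q(x)\wedge\Read_b(x)\;\Rightarrow\;
\Flip_f(x)\wedge\bigvee_{r\in R}\Next_{r,d}(x)\Big),
\end{equation}
and for universal $q$ it has $\bigwedge_{r\in R}$ in place of
$\bigvee_{r\in R}$. Empty conjunctions are true and empty disjunctions are
false.

\begin{lemma}\label{lem:red}
If $\varphi_M$ has a finite tree model, then $M$ accepts. If $M$ accepts, then
$\varphi_M$ has a finite tree model in which every node has at most two
children.
\end{lemma}

\begin{proof}
Take a model of $\varphi_M$. We show by induction from the leaves that
$(q,h_v,t_v)$ is accepting whenever $\State_q(v)$ holds. Let $b=t_v(h_v)$ and
$\delta(q,b)=(f,d,R)$. The premise of axiom~\eqref{eq:step} for $(q,b)$ holds
at $v$, and hence so does $\Flip_f(v)$. Suppose that a child $w$ witnesses
$\Next_{r,d}(v)$, where $r\in R$. By (T), the configuration $(r,h_w,t_w)$ is
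the successor of $(q,h_v,t_v)$ with state $r$, and by induction it is
accepting. The axiom provides such a child for some $r\in R$ if $q$ is
existential, and for all $r\in R$ if $q$ is universal. In both cases
$(q,h_v,t_v)$ is accepting. At the root, \eqref{eq:init} and (T) now show that
$M$ accepts. Surplus children, and nodes with several states or none, do not
affect this argument.

Conversely, take a computation tree for $(q_0,0,\vec0)$, with siblings in any
order. If a node $v$ carries $(q,h,t)$ and $\delta(q,t(h))=(f,d,R)$, label it
with $\State_q$, with the bits of $h$, and with $F$ if $f=1$. Induction from
the root, using (T), gives $t_v=t$. So the only axiom~\eqref{eq:step} whose
premise holds at $v$ is the one for $(q,t(h))$, and its conclusion holds by
the labelling and the definition of a computation tree. The root
witnesses~\eqref{eq:init}.
\end{proof}

The sentence $\varphi_M$ is computable from $M$ in polynomial time. So
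Lemmas~\ref{lem:atm} and~\ref{lem:red} give the following, which completes the
proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}
Satisfiability of $\FOM[\ch,\desc]$ on finite trees is \twoexp-hard. This
remains true if $2$ is the only modulus and nodes have at most two children.
\end{theorem}

\section{Finite words}

The known result for words follows from the same two constructions.

\begin{corollary}[\cite{LS,BC}]
Satisfiability of \FOM{} on finite words with order and successor is
\expspace-complete.
\end{corollary}

\begin{proof}
View a word as a tree without branching, with successor $\ch$ and strict order
$\desc$. Prepending a letter to $\trT$ gives $\trS\graft\trT$ for a one-node
tree $\trS$. After applying Lemma~\ref{lem:nf}, we can therefore guess a word
from right to left, keep only its census, and accept when the census is good.
This takes nondeterministic exponential space, which equals \expspace{} by
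Savitch's theorem. For hardness, apply the construction in
Lemma~\ref{lem:atm} to a deterministic exponential-space machine. All sets $R$
then have at most one element, so the model built in Lemma~\ref{lem:red} is a
word.
\end{proof}

\section{Conclusions and future work}

The upper bound in Theorem~\ref{th:main} comes down to the identity
$c_{\trS\graft\trT}=c_\trS\otimes c_\trT$, and the lower bound to
property~(T). The identity relies on the fact that the relations between the
two parts of a tree are determined by the roles of the nodes. This fails if
the signature also has uninterpreted binary symbols, an extension suggested
in~\cite{BC}. It would be interesting to know whether some richer census can
handle that case.

\begin{thebibliography}{99}

\bibitem{AB}
S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}.
Cambridge University Press, 2009.

\bibitem{BC}
B.~Bednarczyk and W.~Charatonik.
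Modulo counting on words and trees.
In \emph{FSTTCS 2017}, LIPIcs 93, 12:1--12:16.
Full version: arXiv:1710.05582.

\bibitem{BCK}
B.~Bednarczyk, W.~Charatonik and E.~Kiero\'nski.
Extending two-variable logic on trees.
In \emph{CSL 2017}. arXiv:1611.02112.

\bibitem{Benaim}
S.~Benaim, M.~Benedikt, W.~Charatonik, E.~Kiero\'nski, R.~Lenhardt,
F.~Mazowiecki and J.~Worrell.
Complexity of two-variable logic on finite trees.
\emph{ACM Transactions on Computational Logic} 17(4), 2016.

\bibitem{CNT}
J.~Carme, J.~Niehren and M.~Tommasi.
Querying unranked trees with stepwise tree automata.
In \emph{RTA 2004}.

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM} 28(1):114--133, 1981.

\bibitem{CW}
W.~Charatonik and P.~Witkowski.
Two-variable logic with counting and a linear order.
\emph{Logical Methods in Computer Science} 12(2), 2016. arXiv:1604.06038.

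\bibitem{EVW}
K.~Etessami, M.~Y. Vardi and T.~Wilke.
First-order logic with two variables and unary temporal logic.
\emph{Information and Computation} 179(2):279--295, 2002.

\bibitem{LS}
K.~Lodaya and A.~V. Sreejith.
Two-variable first order logic with counting quantifiers: complexity results.
In \emph{DLT 2017}.

\bibitem{Pil}
Mi.~Pilipczuk.
Problems parameterized by treewidth tractable in single exponential time: a
logical approach.
In \emph{MFCS 2011}. arXiv:1104.3057.

\bibitem{Scott}
D.~Scott.
A decision method for validity of sentences in two variables.
\emph{Journal of Symbolic Logic} 27, 1962.

\bibitem{STT}
H.~Straubing, D.~Th\'erien and W.~Thomas.
Regular languages defined with generalized quantifiers.
\emph{Information and Computation} 118(2):289--301, 1995.

\bibitem{Sun}
S.~Sun, A.~Klipfel, O.~Ku\v{z}elka, Y.~Wang and Y.~Chang.
A fast model counting algorithm for two-variable logic with counting and
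modulo counting quantifiers.
arXiv:2605.03391, 2026.

\end{thebibliography}

\end{document}
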